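\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[left=27mm,right=27mm,top=20mm,bottom=20mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\wid}{\operatorname{width}}

\title{A gap theorem for switching methods\\ of arbitrary level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A switching method constructs cospectral graphs by conjugating the adjacency matrix with an orthogonal matrix $\diag(R,I)$. We study all real orthogonal matrices $R$ at once, rational or not, assuming only that $n^{1/2+\eps}$ of the $n$ vertices lie outside the switching set. We prove that, for large $s$, the proportion of labelled graphs with such a switching set of size at least $s$ is at most $s^{-cn}$, where $c=c(\eps)>0$. It follows that all these methods together give a cospectral mate to $(\frac1{24}+o(1))n^3g_{n-1}$ graphs, where $g_n$ is the number of graphs on $n$ vertices. This matches the lower bound of Haemers and Spence, so almost all of these graphs are explained by the smallest switching method of level 2. All other methods together apply to a proportion $(\frac{11}{32}+o(1))^n$ of the labelled graphs.\\

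\noindent\textbf{Keywords:} switching, cospectral graphs, orthogonal matrix, random graph\\
\noindent\textbf{MSC:} 05C50, 05C80, 60B20
\end{abstract}

\section{Introduction}

Haemers' conjecture states that almost all graphs are determined by their adjacency spectrum, see \cite{which}. Behind it lies a finer question: how many graphs have a \emph{cospectral mate} (a non-isomorphic graph with the same spectrum), and what causes these mates? Let $g_n$ be the number of graphs on $n$ vertices up to isomorphism. Haemers and Spence \cite{HS} showed that at least $(\frac1{24}-o(1))n^3g_{n-1}$ of them have a mate, which is a proportion of order $n^42^{-n}$. They used Godsil-McKay (GM) switching \cite{GM} on four vertices.

Many other switching methods are now known, such as those of Abiad and Haemers \cite{AH} and Wang-Qiu-Hu (WQH) switching \cite{WQH}. Each conjugates the adjacency matrix with an orthogonal matrix $\diag(R,I)$, where $R$ acts on the \emph{switching set}. Abiad, van de Berg and Simoens \cite{level2} classified the irreducible methods of level 2 with one indecomposable block of size at most 12. Two expectations motivate their work. The first, going back to Wang and Xu \cite{WX}, is that level 2 accounts for most cospectral graphs with cospectral complements. The second is that small switching sets are the most productive. In \cite{counting}, the same authors count asymptotically the graphs to which one fixed method applies. Their error term depends on $R$, so the counts cannot be added up over all methods, let alone over those whose size grows with $n$.

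Other recent results show that certain kinds of mates are rare. Almost no graph has a mate through a rational orthogonal matrix of fixed level (Wang and Zhao \cite{WZ}), or through one whose entries have denominators $o((n/\log n)^{1/10})$ (Zhao \cite{Zhao}). Xiang \cite{Xiang} proved that almost no graph has a mate with a cospectral complement. These theorems show that a proportion tends to zero. They do not determine that proportion, or the method responsible for it.

In this paper, we confirm both expectations for all switchings that leave at least $n^{1/2+\eps}$ vertices outside the switching set. The matrix $R$ may have any level, may be irrational or non-regular, and may have any number of blocks. Our main result, Theorem~\ref{thm:gap}, says that the proportion of labelled graphs with such a switching set of size at least $s$ is at most $s^{-\eps n/100}$. So for every $C$, switching sets of bounded size account for everything except a proportion $e^{-Cn}$. From this we deduce in Theorem~\ref{thm:count} that the Haemers-Spence bound is asymptotically exact for all these methods taken together. We also determine the exponential rate of the remaining methods, which is attained at level 3. We do not prove Haemers' conjecture: the case of fewer outside vertices is not covered, and our results neither imply nor follow from Xiang's theorem.

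Section~\ref{sec:prelim} contains definitions and two elementary tools. Section~\ref{sec:main} states the results and explains the approach. The gap theorem is proved in Sections~\ref{sec:outside}--\ref{sec:size}. In Section~\ref{sec:class} we classify the most productive switching methods and deduce the enumeration. Section~\ref{sec:concl} lists open problems.

\section{Preliminaries}\label{sec:prelim}

Graphs are simple and loopless. We write $I$ for the identity matrix, $J$ for the all-ones matrix and $e_i$ for the standard basis vectors. A vector or matrix is \emph{ternary} if its entries lie in $\{0,\pm1\}$. The \emph{level} of a matrix is the least positive integer $\ell$ for which $\ell$ times the matrix is integral, or $\infty$ if there is none. A \emph{random graph} is a uniformly random labelled graph. We fix $\eps\in(0,\frac12)$ and assume that $n$ is large in terms of $\eps$. Constants implied by $O(\cdot)$ and $\Omega(\cdot)$ are absolute, and $\log$ is the natural logarithm.

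\begin{definition}
A \emph{switching} of a graph with adjacency matrix $A$ is a real orthogonal matrix $Q$ such that $Q^TAQ$ is again an adjacency matrix. Its \emph{switching set} consists of the vertices $i$ for which row $i$ of $Q$ is not integral. The other vertices are \emph{outside vertices}. The switching is \emph{$\eps$-proper} if there are at least $n^{1/2+\eps}$ outside vertices.
\end{definition}

An integral row of $Q$ has one nonzero entry, which is $\pm1$. After ordering the vertices and permuting the columns of $Q$, we therefore have
\begin{equation}\label{eq:blocks}
Q=\begin{bmatrix}R&O\\O&D\end{bmatrix},\qquad
A=\begin{bmatrix}B&V\\V^T&W\end{bmatrix},\qquad
Q^TAQ=\begin{bmatrix}R^TBR&R^TVD\\DV^TR&DWD\end{bmatrix},
\end{equation}
where $R$ has no integral row and $D$ is diagonal with entries $\pm1$. The case $D=I$ is the notion of switching used in \cite{level2,counting}. As in those papers, $\mathcal V_R$ is the set of 01-vectors $v$ for which $R^Tv$ is a 01-vector.

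\subsection{Godsil-McKay and Wang-Qiu-Hu switching}

\emph{GM-switching} \cite{GM} on one set of even size $s\ge4$ has $R=\frac2sJ-I$ and $D=I$. It applies when the set induces a regular graph and every outside vertex has $0$, $s/2$ or $s$ neighbours in it. For $s=4$, these conditions are also necessary, as one sees from $R^TV$ and the diagonal of $R^TBR$. We call $Q$ a \emph{GM$_4$-switching} if it equals $\pm\diag(\frac12J-I,I)$ up to permutations of rows and columns.

\emph{WQH$_6$-switching} \cite{WQH} has $R=I-\frac13uu^T$ with $u=(1,1,1,-1,-1,-1)^T$, and has level 3. Here $|\mathcal V_R|=22$: the twenty 01-vectors orthogonal to $u$ are fixed, and $(1,1,1,0,0,0)^T$ and $(0,0,0,1,1,1)^T$ are interchanged.

\begin{theorem}[{\cite[Theorem~3]{HS}, see also \cite{counting}}]\label{thm:HS}
At least $(\frac1{24}-o(1))n^3g_{n-1}$ non-isomorphic graphs on $n$ vertices have a cospectral mate through GM$_4$-switching.
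\end{theorem}

\subsection{The width of a subgroup}

Let $\Lambda$ be a subgroup of $\Z^r$, possibly of infinite index. A set $T$ of coordinates is \emph{free} if $\Lambda$ contains no nonzero ternary vector supported on $T$. We write $\wid(\Lambda)$ for the largest size of a free set. The width depends only on the ternary vectors in $\Lambda$, and does not increase when $\Lambda$ is enlarged.

\begin{lemma}\label{lem:width}
Let $T$ be a free set of size $w=\wid(\Lambda)$.
\begin{enumerate}[(i)]
\item If a random 01-vector has independent entries, each taking either value with probability at most $\gamma$, then it lies in a given coset of $\Lambda$ with probability at most $\gamma^w$.
\item For every $i$ there is a ternary vector $y_i$ supported on $T$ with $e_i-y_i\in\Lambda$. Hence $\Z^r/\Lambda$ is generated by $w$ elements, and the ternary vectors meet at most $(2r+1)^w$ cosets of $\Lambda$.
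\item If $\Lambda$ is generated by vectors with entries at most $b$ in absolute value, then it is generated by $O(r\log(2rb))$ of them.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), note that two 01-vectors in the same coset that agree outside $T$ are equal. For (ii), take $y_i=e_i$ if $i\in T$. Otherwise $T\cup\{i\}$ supports a nonzero ternary vector of $\Lambda$, and its $i$th entry is nonzero. For (iii), a maximal linearly independent set of generators spans a subgroup of index at most $(b\sqrt r)^r$ in $\Lambda$, by Hadamard's inequality. Each further generator that is needed at least halves the index.
\end{proof}

\subsection{Zero patterns}

A \emph{zero pattern} of $f_1,\dots,f_N\in\Z[z]$ is a set $\{j:f_j(\lambda)=0\}$, where $\lambda$ is an element of any field, of any characteristic. The following one-variable form of a bound of Nelson \cite{Nelson} lets us treat all primes at once.

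\begin{lemma}\label{lem:patterns}
Let $d\geq1$. If $f_1,\dots,f_N\in\Z[z]$ have degree at most $d$ and coefficients at most $e^d$ in absolute value, then they have $O(N^2d^5)$ zero patterns.
\end{lemma}
\begin{proof}
The nonzero $f_j$ have at most $3Nd$ irreducible factors in $\Z[z]$ in total, counting primes. By Mignotte's bound, these factors have coefficients at most $e^{O(d)}$. A pattern is determined by the factors that vanish at $\lambda$, so at most $3Nd+1$ patterns arise when at most one factor vanishes.

Suppose that two different factors $g$ and $h$ vanish at $\lambda$. They are not both primes, so we may assume that $g$ is non-constant and primitive. The ideal $(g,h)$ contains a nonzero integer of size at most $e^{O(d^2)}$, namely $h$ itself or the resultant. This leaves $O(d^2)$ possibilities for the characteristic $p$. Since $g$ is nonzero modulo $p$, each $p$ leaves at most $d$ possibilities for the minimal polynomial of $\lambda$, which determines the pattern.
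\end{proof}

\section{Switching methods of arbitrary level}\label{sec:main}

Our main result does not require the switched graph to differ from the original one.

\begin{theorem}[Gap theorem]\label{thm:gap}
For every $\eps\in(0,\frac12)$ there is an $s_0$ such that the following holds for all $n\ge s\ge s_0$. The proportion of labelled graphs on $n$ vertices that have a switching set of size at least $s$ and at most $n-n^{1/2+\eps}$ is at most $s^{-\eps n/100}$.
\end{theorem}

\begin{theorem}[Enumeration]\label{thm:count}
Let $\eps\in(0,\frac12)$.
\begin{enumerate}[(i)]
\item The number of non-isomorphic graphs on $n$ vertices that have a cospectral mate through an $\eps$-proper switching is $(\frac1{24}+o(1))n^3g_{n-1}$. Almost all of them have a cospectral mate through GM$_4$-switching.
\item The proportion of labelled graphs on $n$ vertices that have a cospectral mate through an $\eps$-proper switching other than GM$_4$-switching is $(\frac{11}{32}+o(1))^n$.
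\end{enumerate}
\end{theorem}

\begin{remark}
The form $s^{-cn}$ of the bound in Theorem~\ref{thm:gap} is best possible. For even $s$ with $4\le s\le\sqrt n$, a given set of size $s$ is a coclique and a GM-switching set with probability at least $2^{-s^2/2}(2s)^{-n/2}\ge(4s)^{-n/2}$.
\end{remark}

\subsection{The approach}

There are uncountably many orthogonal matrices, so we count discrete objects attached to them. For an orthogonal matrix $Q$ of order $r$, define
\[
\Lambda(Q)=\{y\in\Z^r:Q^Ty\in\Z^r\},\qquad \Phi(Q)=\{y\in\Z^r:Q^Ty=y\}.
\]
If $A'=Q^TAQ$ is integral, then $\Lambda(Q)$ is invariant under $A$, because $Q^TAy=A'Q^Ty$. Invariant lattices of this kind underlie the arithmetic approach to the generalized spectrum, see \cite{Xiang} and the references there.

The proof has three steps. First, the outside vertices force $\Lambda(Q)$ to have small width (Lemma~\ref{lem:outside}). This is the main step, and it is where all levels are handled together. Second, after multiplying $Q$ by a signed permutation matrix, $\Phi(Q)$ has small width too (Lemma~\ref{lem:round}). Third, the switching set is then not much larger than this width (Lemma~\ref{lem:support}). Once the switching set is known to be small, a second pass through the last two steps shows that its size is less than $s$. Throughout, we put
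\[
m=\lceil n^{1/2+\eps}\rceil,\qquad k=\lceil\sqrt n\log n\rceil,\qquad t=n^{1/2-\eps/2},\qquad \sigma=n^{1/2-\eps/20}.
\]

\section{The outside vertices}\label{sec:outside}

Call an adjacency matrix $B$ \emph{good} if $B-\lambda I$ has nullity at most $k$ over $F$, for every field $F$ and every $\lambda\in F$.

\begin{lemma}\label{lem:good}
The adjacency matrix $B$ of a random graph on $r\le n$ vertices is good with probability $1-e^{-\Omega(n\log^2n)}$.
\end{lemma}
\begin{proof}
A symmetric matrix has a nonsingular principal submatrix whose order equals its rank. So if $B$ is not good, there are $\lambda$ and a set $H$ of more than $k$ vertices such that deleting the rows and columns in $H$ from $B-\lambda I$ leaves a nonsingular matrix of the same rank.

Fix $H$ and all entries of $B$ outside $H\times H$. For $a<b$ in $H$, let $f_{ab}(z)$ be the minor of $B-zI$ on the rows $H^c\cup\{a\}$ and columns $H^c\cup\{b\}$, computed with $B_{ab}$ replaced by $0$. The true minor vanishes at $\lambda$, and in it $B_{ab}$ has a nonzero coefficient. Hence $B_{ab}=0$ if and only if $f_{ab}(\lambda)=0$. By Lemma~\ref{lem:patterns}, there are only $n^{O(1)}$ possibilities for the graph induced on $H$. So $B$ fails to be good with probability at most $2^nn^{O(1)}2^{-\binom k2}$.
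\end{proof}

Let $B$ be good and of order $r\le n$. We view $\Z^r$ as a $\Z[z]$-module on which $z$ acts as $B$. Let $\mathcal D$ be the set of submodules of width at most $t$ that are generated, as modules, by ternary vectors. Note that $\Z^r\in\mathcal D$.

\begin{lemma}\label{lem:modules}
\begin{enumerate}[(i)]
\item If $\Delta\in\mathcal D$ and $\m$ is a maximal ideal of $\Z[z]$, then $\Delta/\m\Delta$ has dimension at most $2k$ over $\Z[z]/\m$.
\item $|\mathcal D|\le e^{O(kt\log n)}=e^{o(n)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $F=\Z[z]/\m$ and let $\lambda$ be the image of $z$ in $F$. Then $\Delta/\m\Delta$ is the cokernel of $B-\lambda I$ on $\Delta\otimes_\Z F$, so its dimension is the nullity of that map. By Lemma~\ref{lem:width}(ii), the group $\Z^r/\Delta$ is generated by at most $t$ elements. The Smith normal form then shows that the natural map $\Delta\otimes_\Z F\to F^r$ has a kernel of dimension at most $t$. This map commutes with $B$, so the nullity is at most $t+k\le2k$.

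(ii) We show that $\Delta\in\mathcal D$ is generated by a few random vectors, most of whose entries can be chosen without knowing $\Delta$. Let $T$ and $y_i$ be as in Lemma~\ref{lem:width} for $\Delta$, and let $\Delta_0$ be the \emph{group} generated by the ternary vectors of $\Delta$. Subtracting multiples of the vectors $e_i-y_i$, $i\notin T$, from a ternary vector leaves a vector supported on $T$ with entries at most $n$ in absolute value. By Lemma~\ref{lem:width}(iii) applied in $\Z^T$, the group $\Delta_0$ is generated by the $e_i-y_i$ with $i\notin T$ together with at most $n$ such vectors.

A \emph{sample} is the sum of a uniformly random subset of these generators. Outside $T$, a sample is a uniformly random 01-vector. On $T$, its entries are at most $n^3$ in absolute value. It lies in a given proper subgroup of $\Delta_0$ with probability at most $\frac12$.

We claim that $16k$ independent samples generate the module $\Delta$ with probability at least $\frac12$. Suppose that $\Delta_0$ is mapped additively into a vector space of dimension at most $2k$, and that its image spans that space. Until the samples span the space, each new sample enlarges their span with probability at least $\frac12$. By Hoeffding's inequality, $8k$ samples fail to span it with probability at most $e^{-k}$.

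Now $\Delta\otimes\Q$ is a direct sum of vector spaces over the fields $\Q[z]/(f)$, where $f$ runs through the at most $n$ irreducible factors of the characteristic polynomial of $B$. Each has dimension at most $k$. So with probability at least $1-ne^{-k}$, the first $8k$ samples generate a submodule $\Delta_1$ of finite index in $\Delta$. As a group, $\Delta_1$ is generated by the vectors $B^jy$ with $j<r$ and $y$ a sample. These have length at most $n^{n+4}$, so the index is at most $n^{n(n+4)}$. Hence $\Delta_1+\m\Delta\neq\Delta$ for at most $n^3$ maximal ideals $\m$. By (i), with probability at least $1-n^3e^{-k}$ the other $8k$ samples span $\Delta/\m\Delta$ for each of these. In that case the quotient of $\Delta$ by the submodule generated by all samples has no simple quotient, so it is zero. This proves the claim.

Choose $16k$ uniformly random 01-vectors of length $r$. Say that they \emph{fit} $\Delta$ if they become generators of $\Delta$ after their entries on some set of at most $t$ coordinates are replaced by integers in $[-n^3,n^3]$. By the claim, they fit each $\Delta\in\mathcal D$ with probability at least $\frac12$. Any one choice fits at most $(n+1)^t(2n^3+1)^{16kt}$ modules. So $|\mathcal D|$ is at most twice this number.
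\end{proof}

\begin{lemma}\label{lem:outside}
With probability at least $1-n^{-n}$, every $\eps$-proper switching $Q$ of a random graph on $n$ vertices satisfies $\wid(\Lambda(Q))\le t$.
\end{lemma}
\begin{proof}
Fix a set $M$ of $m$ vertices. Let $B$ be the adjacency matrix on the other $r=n-m$ vertices, and let $v_1,\dots,v_m\in\{0,1\}^r$ describe the neighbours of the vertices of $M$ among them. These vectors are uniformly random, and independent of each other and of $B$. Let $\Lambda$ be the submodule of $\Z^r$ that they generate.

If $M$ consists of outside vertices of a switching $Q$, then $\Lambda(Q)$ contains $\Z^M$ and is invariant under $A$. It therefore contains $\Z^M\oplus\Lambda$, so $\wid(\Lambda(Q))\le\wid(\Lambda)$. There are at most $2^n$ sets $M$. By Lemma~\ref{lem:good}, it suffices to show that for every good $B$,
\begin{equation}\label{eq:wide}
\Pr(\wid(\Lambda)>t\mid B)\le e^{O(n)}2^{-t(m-2k)},
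\end{equation}
since $t(m-2k)\ge\frac12n^{1+\eps/2}$.

Suppose that $\wid(\Lambda)>t$. Let $\Delta$ be a minimal element of $\mathcal D$ containing $\Lambda$. The module $\Delta/\Lambda$ is nonzero and finitely generated, so there is a maximal ideal $\m$ such that $\Delta':=\Lambda+\m\Delta\ne\Delta$. We have $\wid(\Delta')>t$. Otherwise, the ternary vectors of $\Delta'$ would generate an element of $\mathcal D$ that contains all $v_i$ and is smaller than $\Delta$. By Lemma~\ref{lem:modules}(i), there is a set $H$ of $2k$ indices such that
\begin{equation}\label{eq:container}
\Delta'=\m\Delta+\sum_{i\in H}\Z[z]v_i.
\end{equation}

Fix $\Delta$, $H$ and the vectors $v_i\in\Delta$ with $i\in H$. We claim that, as $\m$ varies, the set of 01-vectors in \eqref{eq:container} takes only $e^{O(n)}$ values. The group $\Delta$ is generated by vectors of length at most $n^n$, so it has a basis of vectors of length at most $n^{n+1}$. In this basis, let $C$ be the matrix of $B$, and let $V_H$ have columns $v_i$, $i\in H$. A 01-vector $v\in\Delta$, written in the same basis, lies in \eqref{eq:container} if and only if
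\[
[\,C-zI\mid V_H\,]\quad\text{and}\quad[\,C-zI\mid V_H\mid v\,]
\]
have the same rank modulo $\m$. Over all $v$, these matrices have $e^{O(n)}$ minors. The minors have degree at most $n$ and, by Cramer's rule, coefficients at most $\exp(n^{O(1)})$. The claim follows from Lemma~\ref{lem:patterns}.

If \eqref{eq:container} has width more than $t$, then by Lemma~\ref{lem:width}(i) it contains the remaining $m-2k$ vectors $v_i$ with probability at most $2^{-t(m-2k)}$. There are $e^{o(n)}$ choices of $\Delta$ and at most $2^n$ choices of $H$. This proves \eqref{eq:wide}.
\end{proof}

\section{Rounding to a signed permutation}\label{sec:round}

The next lemma does not involve graphs. Related questions, on orthogonal matrices that preserve a large part of the hypercube, were studied by Aaronson and Nguyen \cite{AN}.

We use Talagrand's inequality \cite{Talagrand} in the following standard form. Let $y$ have independent entries in $[-1,1]$, let $F\ge0$ be convex and $2$-Lipschitz, and let $u\ge1$. Then $|F(y)-(\E F(y)^2)^{1/2}|=O(\sqrt u)$ with probability at least $1-\frac13e^{-u}$.

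\begin{lemma}\label{lem:round}
Let $Q$ be an orthogonal matrix of order $r\ge2$ with $\wid(\Lambda(Q))\le w$, where $w\ge1$. Then there is a signed permutation matrix $P$ with $\wid(\Phi(QP))=O(w\log^2r)$.
\end{lemma}
\begin{proof}
Obtain $Z$ from $Q^T$ by replacing each entry of absolute value more than $\frac34$ by its sign, and every other entry by $0$. Each row and column of $Z$ has at most one nonzero entry. The matrix $E=Q^T-Z$ has operator norm at most $2$ and entries at most $\frac34$ in absolute value. Its row $l$ has squared length $\tau_l\le1$. Put $\tau=\sum_l\tau_l$.

Let $\eta<\frac12$ satisfy $2\eta(1-\eta)=\nu:=\frac1{400}$. Let $x,x'$ be 01-vectors whose entries are independently $1$ with probability $\eta$, and put $y=x-x'$. The entries of $y$ have mean $0$ and variance $\nu$. Put $u=w\log(2r+1)$. By Lemma~\ref{lem:width}(ii), $x$ lies in one of at most $e^u$ cosets of $\Lambda(Q)$. By the Cauchy-Schwarz inequality, $\Pr(y\in\Lambda(Q))\ge e^{-u}$.

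Let $F(y)$ be the distance from $Ey$ to the cube $[-\frac34,\frac34]^r$. If $y\in\Lambda(Q)$, then $Ey$ is integral, and so $F(y)\ge\frac14\|Ey\|$. We show that $F$ is smaller than this on average. Fix $l$, and write $a_i=E_{li}y_i$ and $b=\sum_ia_i^2$. Then
\[
\Big(\Big|\sum_ia_i\Big|-\tfrac34\Big)_+\le\Big(\Big(\sum_ia_i\Big)^2-\tfrac9{16}\Big)_+\le\big(b-\tfrac9{16}\big)_++\Big|\sum_{i\ne j}a_ia_j\Big|.
\]
Since $a_i^2\le\frac9{16}$, we have $(b-\frac9{16})_+^2\le b^2-\sum_ia_i^4=\sum_{i\neq j}a_i^2a_j^2$. So the two terms on the right have mean square at most $\nu^2\tau_l^2$ and $2\nu^2\tau_l^2$. Summing over $l$ gives
\[
(\E F(y)^2)^{1/2}\le\nu\sqrt{6\tau}\le\frac{\sqrt\tau}{160},\qquad\text{whereas}\qquad\tfrac14(\E\|Ey\|^2)^{1/2}=\frac{\sqrt\tau}{80}.
\]
Both $F(y)$ and $\|Ey\|$ are convex and $2$-Lipschitz. Some $y\in\Lambda(Q)$ satisfies Talagrand's estimate for both, and therefore $\tau=O(u)$.

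Every zero row of $Z$ has $\tau_l=1$. So $Z$ can be completed to a signed permutation matrix $P$ such that $Q^T-P$ has Frobenius norm at most $2\sqrt\tau$. By Talagrand's inequality again, with probability at least $\frac23e^{-u}$ the vector $(Q^T-P)y$ is integral and has squared length $O(u)$. There are $(2r+1)^{O(u)}$ such vectors. Hence $y$ lies in one coset of $\Phi(QP)=\Z^r\cap\ker(Q^T-P)$ with probability at least $e^{-O(u\log r)}$. By Lemma~\ref{lem:width}(i), applied for fixed $x'$, this probability is at most $(1-\eta)^{\wid(\Phi(QP))}$.
\end{proof}

\section{The size of the switching set}\label{sec:size}

\subsection{A comparison of random sums}

Given real vectors $c_j$ and a set $T$ of indices, put
\[
X_T=\sum_{j\in T}\xi_jc_j,\qquad\rho(T)=\Pr(X_T=0),
\]
where the $\xi_j$ are independent and equal $-1,0,1$ with probabilities $\frac18,\frac34,\frac18$. Let $\theta$ be a uniformly random homomorphism from the group generated by the $c_j$ to $\R/\Z$. By Fourier inversion,
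\[
\rho(T)=\E\prod_{j\in T}g(\theta(c_j)),\qquad\text{where }g(\phi)=1-\tfrac12\sin^2(\pi\phi).
\]
Since $g\ge0$, no value of $X_T$ is more likely than $0$.

The idea of comparing a random sum with a lazier one is due to Hal\'asz \cite{Halasz} and to Kahn, Koml\'os and Szemer\'edi \cite{KKS}. Hunter, Kwan, Sauermann and Sawhney \cite{HKSS} obtained a gain that is exponential in the dimension. We need a version in which the base of the exponential is arbitrarily small.

\begin{lemma}\label{lem:compare}
Let $K$ be a prime and $L=2K^3$. Let $N$ be a disjoint union of sets $T_1,\dots,T_L$, and suppose that for every $h$ the vectors $c_j$, $j\in T_h$, span a space of dimension at least $d$. If $x$ is a uniformly random 01-vector, then $\sum_{j\in N}x_jc_j$ takes any given value with probability at most $(2/K)^d\max_h\rho(T_h)$.
\end{lemma}
\begin{proof}
By Fourier inversion, the probability is at most $\E\prod_{j\in N}|\cos\pi\theta(c_j)|$. By H\"older's inequality, it suffices to show that for $T=T_h$,
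\begin{equation}\label{eq:compare}
\E\prod_{j\in T}|\cos\pi\theta(c_j)|^{L}\le(2/K)^d\rho(T).
\end{equation}
We may restrict $\theta$ to the group $G\cong\Z^{d'}$ generated by the $c_j$ with $j\in T$, where $d'\ge d$. For every real $\phi$,
\begin{gather*}
|\cos\pi\phi|^{K^3}\le e^{-K^2\sin^2\pi\phi}\le e^{-\sin^2\pi K\phi}\le g(K\phi),\\
\sum_{a=0}^{K-1}|\cos\pi(\phi+a/K)|^{K^3}\le1+Ke^{-K/2}\le2.
\end{gather*}
The second line holds because all but at most one of the numbers $\phi+a/K$ have distance at least $1/(2K)$ from $\Z$.

Choose $T'\subseteq T$ such that the $c_j$ with $j\in T'$ form a basis of $G/KG$. Let $\omega$ be an independent, uniformly random homomorphism from $G$ to $\frac1K\Z/\Z$. The values $\omega(c_j)$, $j\in T'$, are independent and uniform. By the first line above,
\[
\prod_{j\in T}|\cos\pi(\theta+\omega)(c_j)|^{L}\le\prod_{j\in T}g(K\theta(c_j))\prod_{j\in T'}|\cos\pi(\theta+\omega)(c_j)|^{K^3}.
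\]
By the second line, the last product has average at most $(2/K)^{d'}$ over $\omega$. Both $\theta+\omega$ and $K\theta$ are uniformly distributed, so \eqref{eq:compare} follows.
\end{proof}

\subsection{Matrices that fix many vectors}

In the next proof, a small set of coordinates restricts all the others. Counting arguments of this type were used for the singularity of random symmetric matrices in \cite{FJ,CMMM}. From now on, $K_0$ is a large absolute constant and $K$ is a prime with $K_0\le K\le n^{\eps/10}$.

\begin{lemma}\label{lem:support}
With probability at least $1-K^{-n/5}$, the adjacency matrix $A$ of a random graph on $n$ vertices has the following property. If $Q$ is orthogonal, $Q^TAQ$ is ternary and $\wid(\Phi(Q))\le w\le n^{1/2-2\eps/5}$, then the number $r$ of nonzero rows of $Q-I$ satisfies
\begin{equation}\label{eq:support}
r\le50K^3w\log^2(2r+1)\le\sigma.
\end{equation}
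\end{lemma}
\begin{proof}
The second inequality holds by the bounds on $K$ and $w$. Suppose that the first fails for some $Q$. Let $c_1,\dots,c_n$ be the rows of $Q-I$, so that $\Phi(Q)$ is the group of integer relations between them. Put $L=2K^3$ and $A'=Q^TAQ$.

\emph{Step 1: choosing sets of vertices.} By Lemma~\ref{lem:width}(ii), applied to the relations between the $r$ nonzero rows, each $X_T$ takes at most $(2r+1)^w$ values. So $\rho(T)\ge(2r+1)^{-w}$. Say that $T$ \emph{absorbs} a vector $c$ if $\Pr(X_T=c)\ge\frac12\rho(T)$. At most $2/\rho(T)$ vectors are absorbed, and each is a ternary combination of the $c_j$ with $j\in T$. If $i\notin T$ and $T$ does not absorb $c_i$, then
\[
\rho(T\cup\{i\})=\tfrac34\rho(T)+\tfrac14\Pr(X_T=c_i)\le\tfrac78\rho(T).
\]
Adding such indices one at a time, we obtain disjoint sets $T_1,T_2,\dots$ of size at most $8w\log(2r+1)$ such that $T_h$ absorbs $c_i$ for every $i\notin T_1\cup\dots\cup T_h$. The spaces $U_h=\langle c_j:j\in T_h\rangle$ form a decreasing chain, and $\dim U_1\le r$.

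Let $a=\lceil\log_2(2r+1)\rceil$. The first $aL$ sets contain at most $50K^3w\log^2(2r+1)<r$ indices, so $U_{aL+1}\ne0$. Since $2^a>r$, there is an $h\in\{0,L,\dots,(a-1)L\}$ with $\dim U_{h+L+1}\ge\frac12\dim U_{h+1}$. Put
\[
d=\dim U_{h+1}\ge1,\qquad N=T_{h+1}\cup\dots\cup T_{h+L},\qquad S=T_1\cup\dots\cup T_{h+L}.
\]
Then $d\le|S|\le\sigma$. Let $T$ be one of $T_{h+1},\dots,T_{h+L}$ for which $\rho(T)$ is largest. By Lemma~\ref{lem:compare}, for a uniformly random 01-vector $x$ and every vector $c$,
\begin{equation}\label{eq:atom}
\Pr\Big(\sum_{j\in N}x_jc_j=c\Big)\le(2/K)^{d/2}\rho(T).
\end{equation}

\emph{Step 2: a discrete description.} For $i\notin S$, let $\gamma_i$ be the lexicographically first ternary vector supported on $T$ with $c_i=\sum_j\gamma_{ij}c_j$. Let $\pi$ be a projection onto $d$ coordinates that is injective on $U_{h+1}$. Row $i$ of the equation $AQ=QA'$ reads
\[
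\sum_jA_{ij}c_j=c_iA'+(A'-A)_i.
\]
For $i\notin S$, put $f_i=\pi((A'-A)_i)\in\{-2,-1,0,1\}^d$, and define $\alpha_i\in\Z^S$ by
\[
\alpha_{ij}=A_{ij}+\sum_{l\notin S}A_{il}\gamma_{lj}.
\]
Then $(\alpha_i,\gamma_i,f_i)$ is a solution $(\alpha,\gamma,f)\in\Z^S\times\Z^T\times\Z^d$ of
\begin{equation}\label{eq:linear}
\sum_{j\in S}\alpha_j\pi(c_j)=\sum_{j\in T}\gamma_j\pi(c_jA')+f
\end{equation}
with entries at most $n$ in absolute value. Let $Y$ be the rational span of all integer solutions of \eqref{eq:linear} with this bound on their entries. We call $(S,N,T,d,Y)$ the \emph{type}. Since $Y$ is spanned by at most $3\sigma$ vectors with at most $3\sigma$ entries each, there are $n^{O(\sigma^2)}=e^{o(n)}$ types.

Let $\delta$ be an integer vector supported on $N$ with entries in $[-2,2]$. Because $\pi$ is injective on $U_{h+1}$, we have $\sum_j\delta_jc_j=0$ if and only if $(\delta,0,0)\in Y$. So the type determines which ternary combinations of the $c_j$, $j\in N$, coincide. In particular, it determines $\rho=\rho(T)$ and a list of at most $2/\rho$ possibilities for each $\gamma_i$.

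\emph{Step 3: the union bound.} Fix a type that occurs, and fix values of $\gamma_i$ and $f_i$ for all $i\notin S$. There are at most $(2\cdot4^d/\rho)^{n-|S|}$ choices for these values. We bound the probability that a random $A$ satisfies $(\alpha_i,\gamma_i,f_i)\in Y$ for all $i\notin S$.

Reveal all entries of $A$ except those between $N$ and the complement of $S$. The condition for $i$ then involves only $(A_{ij})_{j\in N}$, and these vectors are independent for different $i$. Two vectors that satisfy it differ by some $\delta$ with $(\delta,0,0)\in Y$. By \eqref{eq:atom}, applied to any one instance of the type, the condition for $i$ holds with probability at most $(2/K)^{d/2}\rho$. So each type contributes at most
\[
\big(2\cdot4^d(2/K)^{d/2}\big)^{n-|S|}\le(128/K)^{n/4}.
\]
The sum over all types is at most $K^{-n/5}$ if $K_0$ is large.
\end{proof}

\begin{lemma}\label{lem:small}
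With probability at least $1-K^{-n/5}$, a random graph on $n$ vertices has the following property. For every set $S$ of at most $\sigma$ vertices, the vectors $(A_{ij})_{j\in S}$ with $i\notin S$ generate a subgroup of $\Z^S$ of width at most $\log_2K$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:width}(iii), there are $e^{O(\sigma^2\log n)}=e^{o(n)}$ choices of $S$ and a subgroup of $\Z^S$ generated by 01-vectors. By Lemma~\ref{lem:width}(i), a subgroup of width more than $\log_2K$ contains all $n-|S|$ vectors with probability at most $K^{-(n-|S|)}$.
\end{proof}

\subsection{Proof of the gap theorem}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Let $s_0$ be large in terms of $\eps$, and choose a prime $K$ with $\frac12s^{\eps/10}\le K\le s^{\eps/10}$. The conclusions of Lemmas~\ref{lem:outside}, \ref{lem:support} and \ref{lem:small} all hold, except with probability at most $n^{-n}+2K^{-n/5}\le s^{-\eps n/100}$. Assume that they hold, and let $Q$ be an $\eps$-proper switching whose switching set $S$ has size $r\ge2$. We show that $r<s$. Multiplying $Q$ on the right by a signed permutation matrix does not change $S$, and keeps $Q^TAQ$ ternary.

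By Lemmas~\ref{lem:outside} and \ref{lem:round}, there is a signed permutation matrix $P$ with
\[
\wid(\Phi(QP))=O(t\log^2n)\le n^{1/2-2\eps/5}.
\]
Every vertex of $S$ gives a nonzero row of $QP-I$. So $r\le\sigma$ by Lemma~\ref{lem:support}.

Now write $Q$ as in \eqref{eq:blocks}. The columns of $V$ lie in $\Lambda(R)$, so $\wid(\Lambda(R))\le\log_2K$ by Lemma~\ref{lem:small}. Lemma~\ref{lem:round} gives a signed permutation matrix $P'$ of order $r$ such that $Q'=\diag(RP',I)$ satisfies $\wid(\Phi(Q'))=O(\log K\log^2r)$. The matrix $Q'-I$ has exactly $r$ nonzero rows. A second application of Lemma~\ref{lem:support} gives
\[
r=O(K^3\log K\log^4r).
\]
Since $K$ is large, it follows that $r<K^4<s$.
\end{proof}

\section{Classification of the most productive switching methods}\label{sec:class}

By Theorem~\ref{thm:gap}, it remains to compare switching sets of bounded size $r$. Each outside vertex is compatible with $R$ with probability $|\mathcal V_R|/2^r$, so we classify the matrices for which this ratio is large.

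\begin{lemma}\label{lem:class}
Let $R$ be an orthogonal matrix of order $r\geq 2$ without integral rows, and suppose that $|\mathcal V_R|>\frac{11}{32}2^r$. Then, after a permutation of the columns of $R$, either $r=4$ and $R=\frac12J-I$, or every switching $\diag(R,I)$ leaves the graph unchanged.
\end{lemma}
\begin{proof}
Let $c_i\ne0$ be row $i$ of $R$ modulo $\Z^r$. Every $v\in\mathcal V_R$ satisfies $\sum_iv_ic_i=0$. In particular, no two vectors of $\mathcal V_R$ differ in exactly one entry. Also, $0\in\mathcal V_R$, and $R^T$ preserves weights and inner products on $\mathcal V_R$.

If $r=2$, then $(1,1)^T\in\mathcal V_R$. This vector is then fixed, so $R$ is a permutation matrix, a contradiction.

If $r=3$, then $\mathcal V_R$ contains two vectors of weight 2, say $(1,0,1)^T$ and $(0,1,1)^T$. After permuting its columns, $R$ fixes both, so $R=I-\frac23uu^T$ with $u=(1,1,-1)^T$. If $v\in\mathcal V_R$, then $3$ divides $u^Tv$, so $u^Tv=0$ and $v$ is fixed. Suppose that $B$ and $R^TBR$ are adjacency matrices. The zero diagonal of $R^TBR$ gives $3u_i(Bu)_i=u^TBu$ for all $i$. Since $u^TBu\in\{-4,-2,0,2\}$, we get $Bu=0$ and $R^TBR=B$. The graph is unchanged.

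Let $r\ge4$, and suppose first that some $c_i$ has order 2. If $c_j\ne c_i$ for some $j$, then $0,c_i,c_j,c_i+c_j$ are distinct and $|\mathcal V_R|\le\frac142^r$. So all $c_j$ are equal. Each row of $R$ then has exactly four nonzero entries $\pm\frac12$, in the same four columns, and hence $r=4$. Now $\mathcal V_R$ contains at least six of the eight vectors of even weight, so it contains two complementary vectors. Their images are complementary too. Thus every column of $R$ sums to $1$, and $R=\frac12J-I$ up to the order of the columns.

Finally, suppose that no $c_i$ has order 2. For a uniformly random homomorphism $\theta$ from the group generated by the $c_i$ to $\R/\Z$, we have
\[
\E\cos^4\pi\theta(c_i)=\tfrac38,\qquad\E\cos^6\pi\theta(c_i)\le\tfrac{11}{32},\qquad\text{and so}\qquad\E|\cos\pi\theta(c_i)|^5\le\tfrac{23}{64}<\tfrac{12}{32}.
\]
By Fourier inversion and H\"older's inequality, at most $11$ of the $32$ subset sums of five of the $c_i$ take the same value. This excludes $r\ge5$. If $r=4$, then
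\[
\tfrac38\le\tfrac1{16}|\mathcal V_R|\le\E\prod_{i=1}^4|\cos\pi\theta(c_i)|\le\tfrac38.
\]
Equality in H\"older's inequality shows that the four functions $\cos2\pi\theta(c_i)$ coincide, so $c_i=u_ic_1$ with $u_i=\pm1$. Unless exactly two of the signs are positive, at most five subset sums vanish. So we may assume that $u=(1,1,-1,-1)^T$, and $\mathcal V_R$ consists of the six 01-vectors orthogonal to $u$. Those of weight 2 span $u^\perp$ and form the edges of a 4-cycle. Their images form a 4-cycle in the same order. After permuting its columns, $R$ therefore fixes $u^\perp$, and $R=I-\frac12uu^T$. This is $\frac12J-I$ up to the order of the columns.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
We first prove (ii). Choose a constant $s\ge s_0$ with $s^{-\eps/100}\le\frac14$. By Theorem~\ref{thm:gap}, switching sets of size at least $s$ contribute at most $4^{-n}$. If the switching set is empty, then $Q$ is a signed permutation matrix, and taking absolute values of the entries shows that the two graphs are isomorphic. There remain $n^{O(1)}$ switching sets $S$, and for each of them only boundedly many subsets of $\{0,1\}^S$. We use the notation of \eqref{eq:blocks}.

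Suppose that $D\neq\pm I$. Since $DWD$ is nonnegative, the graph on the outside vertices is disconnected, which has probability $(\frac12+o(1))^n$. Independently, all columns of $V$ must lie in the proper subgroup $\Lambda(R)$, which contains at most half of the 01-vectors. So this case contributes at most $(\frac14+o(1))^n$.

Otherwise, replacing $Q$ by $-Q$ if necessary, we have $D=I$, and all columns of $V$ lie in $\mathcal V_R$. If $Q$ produces a mate and is not a GM$_4$-switching, then $|\mathcal V_R|\le\frac{11}{32}2^{|S|}$ by Lemma~\ref{lem:class}. This gives the upper bound in (ii).

For the lower bound, six given vertices form a coclique and a WQH$_6$-switching set with probability $2^{-15}(\frac{11}{32})^{n-6}$. Condition on this event. Let $p$ and $q$ be the numbers of outside vertices adjacent to exactly the first three and exactly the last three of them. Let $a_i$ be the number of other neighbours of vertex $i$. By the central limit theorem, with probability $1-o(1)$ we have $p\ne q$ and $a_1,\dots,a_6$ are distinct. The six degrees are $a_i+p$ for $i\le3$ and $a_i+q$ for $i\ge4$, and the switching interchanges $p$ and $q$. So the largest of these degrees equals $\max_ia_i+\max(p,q)$ in exactly one of the two graphs. All other degrees are unchanged, so the graphs are not isomorphic. This proves (ii).

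We now prove (i). Of the $64$ labelled graphs on four vertices, $8$ are regular. So the proportion of labelled graphs with a GM$_4$-switching is at most
\[
\binom n4\cdot\frac18\cdot2^{-(n-4)}=\Big(\frac1{12}+o(1)\Big)n^42^{-n}.
\]
By (ii), the same bound holds for the proportion with a mate through any $\eps$-proper switching. It is known that $g_n=(1+O(n^22^{-n}))2^{\binom n2}/n!$, see \cite[Chapter~9]{HP}. The sum of $1/|\mathrm{Aut}(\Gamma)|$ over all non-isomorphic graphs $\Gamma$ is $2^{\binom n2}/n!$, so only $O(n^22^{-n})g_n$ of them have a non-trivial automorphism. Each of the others has $n!$ labellings. Hence the number in (i) is at most
\[
\Big(\frac1{12}+o(1)\Big)n^42^{-n}g_n=\Big(\frac1{24}+o(1)\Big)n^3g_{n-1}.
\]
By Theorem~\ref{thm:HS}, GM$_4$-switching alone attains this number asymptotically.
\end{proof}

\section{Concluding remarks}\label{sec:concl}

Among all switchings with at least $n^{1/2+\eps}$ outside vertices, we found that:
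\begin{itemize}
\item GM$_4$-switching accounts for almost all graphs with a mate (Theorem~\ref{thm:count}(i)),
\item all other methods together have the same exponential rate as WQH$_6$-switching (Theorem~\ref{thm:count}(ii)),
\item switching sets whose size tends to infinity are superexponentially rare (Theorem~\ref{thm:gap}).
\end{itemize}
The second point shows that the dominance of level 2 is due to a single method. By comparison, Six vertex AH-switching and Fano switching \cite{AH,level2} both have $|\mathcal V_R|=16$, which gives the rates $\frac14$ and $\frac18$.

The main open problem is to reduce the number of outside vertices. Our proof meets the threshold $\sqrt n$ in Lemma~\ref{lem:good}, in Lemma~\ref{lem:modules} and in the number of types in Lemma~\ref{lem:support}. A similar barrier for the singularity of random symmetric matrices was overcome in \cite{CJMS}, and those ideas may help with the last of these. Some assumption is needed in Theorem~\ref{thm:gap}, because the reflection in any eigenvector is a switching that leaves the graph unchanged. On the other hand, we expect Theorem~\ref{thm:count}(i) to hold without any assumption on the switching. Any two cospectral graphs are conjugate by an orthogonal matrix, so this would be a sharp form of Haemers' conjecture. For regular orthogonal matrices, it would be a sharp form of Xiang's theorem.

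\begin{thebibliography}{99}
\small
\bibitem{AN} S. Aaronson and H. Nguyen, Near invariance of the hypercube, \emph{Israel J. Math.} 212 (2016).
\bibitem{level2} A. Abiad, N. van de Berg and R. Simoens, Switching methods of level 2 for the construction of cospectral graphs, arXiv:2410.07948.
\bibitem{counting} A. Abiad, N. van de Berg and R. Simoens, Counting cospectral graphs obtained via switching, arXiv:2503.08627.
\bibitem{AH} A. Abiad and W. H. Haemers, Cospectral graphs and regular orthogonal matrices of level 2, \emph{Electron. J. Combin.} 19 (2012).
\bibitem{CJMS} M. Campos, M. Jenssen, M. Michelen and J. Sahasrabudhe, The singularity probability of a random symmetric matrix is exponentially small, \emph{J. Amer. Math. Soc.} 38 (2025).
\bibitem{CMMM} M. Campos, L. Mattos, R. Morris and N. Morrison, On the singularity of random symmetric matrices, \emph{Duke Math. J.} 170 (2021).
\bibitem{which} E. R. van Dam and W. H. Haemers, Which graphs are determined by their spectrum?, \emph{Linear Algebra Appl.} 373 (2003).
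\bibitem{FJ} A. Ferber and V. Jain, Singularity of random symmetric matrices -- a combinatorial approach to improved bounds, \emph{Forum Math. Sigma} 7 (2019).
\bibitem{GM} C. D. Godsil and B. D. McKay, Constructing cospectral graphs, \emph{Aequationes Math.} 25 (1982).
\bibitem{HS} W. H. Haemers and E. Spence, Enumeration of cospectral graphs, \emph{European J. Combin.} 25 (2004).
\bibitem{Halasz} G. Hal\'asz, Estimates for the concentration function of combinatorial number theory and probability, \emph{Period. Math. Hungar.} 8 (1977).
\bibitem{HP} F. Harary and E. M. Palmer, \emph{Graphical Enumeration}, Academic Press, 1973.
\bibitem{HKSS} Z. Hunter, M. Kwan, L. Sauermann and M. Sawhney, On random matrices with large corank, preprint.
\bibitem{KKS} J. Kahn, J. Koml\'os and E. Szemer\'edi, On the probability that a random $\pm1$-matrix is singular, \emph{J. Amer. Math. Soc.} 8 (1995).
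\bibitem{Nelson} P. Nelson, Almost all matroids are nonrepresentable, \emph{Bull. Lond. Math. Soc.} 50 (2018).
\bibitem{Talagrand} M. Talagrand, Concentration of measure and isoperimetric inequalities in product spaces, \emph{Publ. Math. IH\'ES} 81 (1995).
\bibitem{WQH} W. Wang, L. Qiu and Y. Hu, Cospectral graphs, GM-switching and regular rational orthogonal matrices of level $p$, \emph{Linear Algebra Appl.} 563 (2019).
\bibitem{WX} W. Wang and C.-X. Xu, On the asymptotic behavior of graphs determined by their generalized spectra, \emph{Discrete Math.} 310 (2010).
\bibitem{WZ} W. Wang and D. Zhao, Almost all graphs have no cospectral mate with fixed level, preprint, 2025.
\bibitem{Xiang} Z. Xiang, Almost all graphs are determined by their generalized spectrum, arXiv:2610.11047.
\bibitem{Zhao} D. Zhao, Almost all graphs have no cospectral mates with height relative small to its order, arXiv:2604.02165.
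\end{thebibliography}

\end{document}
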